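\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\xc}{\xi_{\mathrm c}}
\newcommand{\xr}{\xi_{\mathrm r}}
\newcommand{\xcj}{\xi_{\mathrm c,j}}
\newcommand{\xrj}{\xi_{\mathrm r,j}}
\newcommand{\bk}[1]{\langle #1\rangle}
\newcommand{\Og}{\Omega_{\mathrm g}}
\newcommand{\Oc}{\Omega_{\mathrm{cl}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}

\begin{document}

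\title{\bf Exponentially small reflected waves:\\ sharp asymptotics for all times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A semiclassical wave packet passing above an analytic barrier in one dimension produces an exponentially small reflected wave. For sharply peaked energy densities we give a closed formula for this wave at all times, including the time of its birth. The relative $L^2$ error is $O(\sqrt\eps)$, and this order is optimal. No rate of decay of the potential is needed, only integrability of its derivative. The wave stays Gaussian forever if $V'(x)=O(x^{-2-\nu})$ with $\nu>0$, but not if $V$ has a Coulomb tail. We also prove the underlying error function law for all square integrable energy densities, and for finitely many isolated complex singularities of unspecified type. The main tool is a trace formula expressing the superadiabatic expansion through moments of the reflection coefficient.

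\medskip\noindent
MSC (2020): 81Q20; 34E20; 34M40; 41A60.\\
Key words: Above barrier reflection, Stokes phenomenon, optimal truncation, trace formula.
\end{abstract}

\section{Introduction}

A classical particle on the line passes over any barrier that is lower than its energy. A quantum particle is partly reflected, and if the potential $V$ is analytic the reflected part is exponentially small in the semiclassical parameter $\eps$. We study the shape of this part in space and time. The wave function solves
\[
i\eps\partial_t\Psi=(-\eps^2\partial_x^2+V(x))\Psi ,
\]
and we take it to be a superposition
\begin{equation}\label{packet}
\Psi(x,t)=\int_\Delta Q(E)\,e^{-itE/\eps}\phi(x,E)\,dE
\end{equation}
over a compact interval $\Delta$ of energies above $\sup V$. Here $\phi$ is the solution of
\begin{equation}\label{stat}
-\eps^2\partial_x^2\phi=p^2\phi,\qquad p(x,E)=\sqrt{E-V(x)},
\end{equation}
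that describes a particle arriving from the right.

To speak of a reflected wave at finite times, one has to split $\phi$ into a left-moving and a right-moving part with exponential accuracy. Betz, Joye and Teufel \cite{BJT} did this by means of the optimal superadiabatic representation, and we use their definition of the resulting reflected wave $\chi$. Their main results, Theorems 4--6 of \cite{BJT}, describe $\chi$ up to a relative error $O(\eps^\delta)$ with an unspecified $\delta>0$. There are three formulas for three ranges of $x$, and the one for the birth region is an integral. The hypotheses are a sharply peaked density $Q$, a single pair of nearest complex singularities of power type, and the decay $V'(x)=O(|x|^{-m-5/2})$ with $m>10$. We know of no later improvement. The analogous theorem for tunneling \cite{GHJ} has an error of the same form and needs similar decay.

We obtain the following results. In all of them the decay condition is replaced by integrability of $V'$ in a complex neighbourhood of the real axis, so long-range potentials are admitted.
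\begin{itemize}
\item For every $Q\in L^2(\Delta)$ and every $t$, the wave $\chi$ is a superposition of WKB waves that are switched on by error functions (Theorem~\ref{anyQ}). There may be finitely many nearest singularities, and their type need not be specified.
\item For the densities of \cite{BJT}, the wave $\chi$ is given for all $t\in\R$ by a closed formula, the product of a Gaussian-like factor and an error function of complex argument. The relative error is $O(\sqrt\eps)$ (Theorem~\ref{closed}). If $V'(x)=O(x^{-2-\nu})$, the first factor can be taken to be the Gaussian of \cite{BJT}.
\item The order $\sqrt\eps$ cannot be improved, and neither can the threshold $\nu>0$. For a Coulomb tail the relative distance from $\chi$ to the set of all Gaussians is at least $c\sqrt\eps\log t$, until it becomes of order one (Theorem~\ref{sharp}).
\end{itemize}

The proofs do not use the asymptotic analysis of the superadiabatic recursion on which \cite{BJT} rests. In the action variable, \eqref{stat} is a Zakharov--Shabat system \cite{ZaSh} whose spectral parameter is $1/\eps$. The projection onto one Jost solution along the other is holomorphic in a half plane of this parameter, and the superadiabatic series is its expansion at infinity. By Cauchy's theorem the coefficients are then moments of the reflection coefficient $r$ (Theorem~\ref{trace}). For large $n$ the function $s^nr(s)$ has a Gaussian peak, and the error function is the primitive of its Fourier transform.

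Let us place this in the literature. The error function law was predicted by Berry \cite{Be1,Be2}, see also \cite{BeLi}, and proved for two-level adiabatic systems in \cite{HaJo1,BeTe1,BeTe2}. For ordinary differential equations at an irregular singular point it is proved in \cite{CoKr} by Borel summation. The asymptotics of $r$ go back to \cite{PoKh} and are rigorous in \cite{JoPf,Ra}; wave packets in the scattering regime are treated in \cite{HaJo2,JoMa}. More recent work on WKB series concerns upper bounds at optimal truncation \cite{AKKM} and resurgence \cite{Ni}. Two ideas that we use are classical. Recovering coefficients of a high energy expansion from spectral data is the method of trace formulas \cite{DeTr,GHSZ}. Deriving late terms and Stokes smoothing from a Cauchy integral of the exponentially small part goes back to \cite{Bo,BeHo}. We have not seen them combined to obtain superadiabatic histories. The logarithm in Theorem~\ref{sharp} is a form of Dollard's phase \cite{Do}.

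Two limitations should be stated. Our errors are measured against the exponential factor in $r$. For singularities so weak that the prefactor of this exponential is $O(\sqrt\eps)$, we therefore get only an upper bound. Also, we do not treat the general dispersive systems of \cite{JoMa}.

Section~\ref{s2} states the results at fixed energy and Section~\ref{s3} those on wave packets. Section~\ref{s4} derives the latter from the former. The trace formula is proved in Section~\ref{s5}, and the remaining stationary results in Section~\ref{s6}.

\section{Superadiabatic projections and the reflection coefficient}\label{s2}

Constants $C,c>0$ and $O$-terms are uniform in $E\in\Delta$, in $x$ and $t$, and in small $\eps$. We write $\bk x=\sqrt{1+x^2}$, and $a\asymp b$ if $a/b$ lies between two positive constants. As in \cite{BJT}, $\erf(z)=\pi^{-1/2}\int_{-\infty}^ze^{-s^2}ds$. Put
\[
\xi(x,E)=2\int_0^xp(x',E)\,dx',\qquad
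\vartheta=\tfrac12\partial_\xi\log p=-\frac{V'}{8p^3},\qquad U=\vartheta'+\vartheta^2 .
\]
We regard $\vartheta$ and $U$ as functions of $(\xi,E)$, and primes on functions of $\xi$ are $\xi$-derivatives. Let $k=1/\eps$ and $\psi_{1,2}=\frac12(\sqrt p\,\phi\pm i\eps\,\partial_x\phi/\sqrt p)$. Then \eqref{stat} becomes
\begin{equation}\label{ZS}
\psi'=\cH\psi,\qquad \cH=-\tfrac{ik}2\sigma_3+\vartheta\sigma_1 ,
\end{equation}
where $\sigma_1,\sigma_3$ are the Pauli matrices. The function $w=\psi_1+\psi_2=\sqrt p\,\phi$ solves
\begin{equation}\label{LG}
w''=(U-k^2/4)\,w .
\end{equation}

We make three assumptions.

\medskip\noindent{\bf (H1)} $V$ is real analytic and bounded on $\R$, and $\sup V<\min\Delta$. The function $\vartheta(\cdot,E)$ is holomorphic in a strip $|\Imag\xi|<\xc(E)$, where $\xc>0$ is continuous.

\medskip\noindent{\bf (H2)} There are $L,\delta_0>0$ and an integrable function $h$ tending to zero at infinity with the following property. For $|x|\ge L$ and $E\in\Delta$, the function $\vartheta(\cdot,E)$ is holomorphic and bounded by $h(x)$ on the disc of radius $\xc(E)+\delta_0$ around $\xi(x,E)$.

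\medskip\noindent{\bf (H3)} There are $0<\delta<\min(1/10,\xc/2)$ and continuous functions $\zeta_j=\xrj+i\xcj$ on $\Delta$, $1\le j\le N$, whose real parts are at least $4\delta$ apart and which satisfy $\xc=\min_j\xcj$ and $\xcj\le\xc+\delta/4$. The function $U$ continues holomorphically to the sectors
\[
\Sigma_j=\{0<|\xi-\zeta_j|<2\delta,\ |\arg(i(\xi-\zeta_j))|<\pi/2+2\delta\},
\]
and $|U|\le C(1+\sum_j|\xi-\zeta_j|^{-2})$ on these sectors and for $0\le\Imag\xi<\xc$.

\medskip
Assumption (H2) is the integrability condition of the stationary theory, (A3) in \cite{BJT}, taken uniformly in $E$. By Cauchy's estimates it implies that
\begin{equation}\label{L1}
\sup_{E\in\Delta}|\vartheta^{(j)}(\xi(x,E),E)|\ \text{ is integrable in $x$ and tends to $0$, for each }j\ge0 .
\end{equation}
Assumption (H3) says that the nearest singularities are isolated. The bound near $\zeta_j$ is hardly a restriction. Indeed, let $x(\xi,E)$ be the inverse of $\xi(\cdot,E)$. Then $U=-\frac12\{x,\xi\}$, a Schwarzian derivative. By the Kraus--Nehari inequality \cite{Ne}, a function that is univalent in a disc of radius $R$ has Schwarzian at most $6/R^2$ in modulus at the centre. So the bound holds, whatever the nature of the singularity, as soon as $x(\cdot,E)$ is univalent on the discs contained in a slightly larger sector.

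To evaluate constants we shall sometimes add, with $\sigma>0$ and real $\gamma_j$:

\medskip\noindent{\bf (H4)$_\sigma$} \ $U=\dfrac{\gamma_j(\gamma_j-2)}{4(\xi-\zeta_j)^2}+O(|\xi-\zeta_j|^{\sigma-2})$ in $\Sigma_j$, for each $j$.

\medskip
For $\Imag k\ge0$ let $f$ and $g$ be the Jost solutions of \eqref{ZS}, defined by
\[
\lim_{\xi\to-\infty}e^{ik\xi/2}f=(1,0)^\top,\qquad \lim_{\xi\to+\infty}e^{-ik\xi/2}g=(0,1)^\top .
\]
For real $k$ the function $g^*=\sigma_1\bar g$ is also a solution, and $|\psi_1|^2-|\psi_2|^2$ is conserved. Hence $f=Ag^*+Bg$ with $|A|^2-|B|^2=1$. The reflection coefficient is $r(k)=B/A$; it satisfies $|r|<1$ and $r(-k)=\overline{r(k)}$. In \eqref{packet} we take $\phi=p^{-1/2}(f_1+f_2)$.

Write $\nabla\pi=\pi'-[\cH,\pi]$. The superadiabatic series $\sum_jk^{-j}\pi_j$ is the unique formal solution of $\pi^2=\pi$, $\nabla\pi=0$ with $\pi_0=\operatorname{diag}(1,0)$. It is the series of \cite[Section 5]{BJT}, written in the adiabatic basis. For $j\ge1$,
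\begin{equation}\label{rec}
\begin{gathered}
\pi_j=\begin{pmatrix}d_j&-\bar b_j\\ b_j&-d_j\end{pmatrix},\qquad b_1=i\vartheta,\qquad d_1=0,\\
b_{j+1}=-ib_j'+2i\vartheta d_j,\qquad d_{j+1}=\sum_{l=1}^j(b_l\bar b_{j+1-l}-d_ld_{j+1-l}).
\end{gathered}
\end{equation}
Indeed, \eqref{rec} says that $(\pi-\frac12)^2=\frac14$ and that $\nabla\pi$ is diagonal. As $\nabla\pi$ is traceless and $\operatorname{tr}((\pi-\frac12)\nabla\pi)=0$, it then vanishes. The partial sums $\pi^{(n)}=\sum_{j\le n}k^{-j}\pi_j$ therefore satisfy
\begin{equation}\label{defect}
\nabla\pi^{(n)}=-\tfrac i2k^{-n}[\sigma_3,\pi_{n+1}].
\end{equation}

\begin{definition}\label{def}
Let $n=n(\eps,E)$ be an integer, measurable in $E$, with $|n-\xc(E)/\eps|\le1$. Let $\Pi$ be the eigenprojection of $\pi^{(n)}$ for its eigenvalue near $1$. The reflected part of $\phi$ is
\[
\phi_{\rm refl}=p^{-1/2}\,(1,1)\,(1-\Pi)f .
\]
\end{definition}

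The columns of the superadiabatic transformation in \cite{BJT} are the eigenvectors of $\pi^{(n)}$, so this is the splitting used there. Our first result needs no analyticity.

\begin{theorem}\label{trace}
Let $\vartheta$ be real, smooth, and integrable together with all its derivatives. Then for $j\ge0$ and $\xi\in\R$,
\[
\pi_{j+1}(\xi)=\frac i{2\pi}\int_\R s^j\Big(r\,gg^\top-\bar r\,g^*g^{*\top}\Big)\Big|_{k=s}\,ds\ \begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
\end{theorem}

The complex singularities enter only through the following description of $r$.

\begin{theorem}\label{refl}
Assume (H1)--(H3). There are functions $\Gamma_j(s,E)$, defined for large $s$, such that $|\Gamma_j|+s|\partial_s\Gamma_j|\le C$ and
\[
r(s)=\sum_{j=1}^N\Gamma_j(s,E)\,e^{-is\bar\zeta_j}+O(s^{-1}e^{-s\xc}).
\]
If (H4)$_\sigma$ holds with $\sigma\ne1$, then $\Gamma_j=-2i\sin(\pi\gamma_j/2)+O(s^{-\min(\sigma,1)})$.
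\end{theorem}

For a simple turning point $\gamma_j=1/3$, and the limit is the classical value $-i$ of \cite{PoKh}. The arXiv version of \cite{BJT} has $2\sin(\pi\gamma/2)$ without the factor $-i$, which affects only the constant phase of its formulas.

We measure a function $K(x,E)$ both pointwise and as the kernel of an integral operator:
\[
\|K\|_\eps=\sup|K|+\eps^{-1/2}\|K\|_{L^2(\Delta)\to L^2(\R)} .
\]
This norm does not increase when $K$ is multiplied by a function of $x$ alone, or of $E$ alone, of modulus at most one.

\begin{theorem}\label{history}
Assume (H1)--(H3). Put $r_j=\Gamma_j(1/\eps,E)e^{-i\bar\zeta_j/\eps}$ and
\[
\phi_{\rm eff}(x,E)=\frac{e^{i\xi(x,E)/(2\eps)}}{\sqrt{p(x,E)}}\sum_{j=1}^Nr_j\,\erf\Big(\frac{\xi(x,E)-\xrj}{\sqrt{2\eps\xc}}\Big).
\]
For small $\eps$ the projection $\Pi$ is well defined, and
\[
\big\|e^{\xc/\eps}(\phi_{\rm refl}-\phi_{\rm eff})\big\|_\eps\le C\sqrt\eps .
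\]
If $N=1$, one may replace $r_1$ by the exact reflection coefficient $r(1/\eps)$. If (H4)$_\sigma$ holds with $\sigma>1$, one may replace each $\Gamma_j$ by $-2i\sin(\pi\gamma_j/2)$.
\end{theorem}

The order $\sqrt\eps$ is that of the ambiguity in Definition~\ref{def}; see Remark~\ref{amb}. The theorem can be applied on finitely many subintervals of $\Delta$, so (H3) need only hold locally in $E$. We close the section with a criterion for the hypotheses.

\begin{proposition}\label{crit}
Let $V$ be real analytic and bounded on $\R$, and let $E_0>\sup V$ and $b>0$. Suppose that $x(\cdot,E_0)$ is holomorphic for $|\Imag\xi|<b$ and continuous up to the boundary, that $V$ continues meromorphically along its image, and that (H2) holds near $E_0$ with $b$ in place of $\xc$. Suppose that $E_0-V(x(\xi,E_0))$ is finite and non-zero, except at finitely many boundary points $\zeta_j,\bar\zeta_j$, $1\le j\le N$, which correspond to simple zeros or simple poles of $E_0-V$. Then (H1)--(H3) and (H4)$_{4/3}$ hold on an interval around $E_0$. The $\zeta_j$ are analytic in $E$, and $\gamma_j=1/3$ for a zero, $\gamma_j=-1$ for a pole.

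This applies to every non-constant rational $V$ that is bounded on $\R$, and to every $E_0>\sup V$ that is not a critical value of $V$.
\end{proposition}

\begin{proof}
Let $x_j(E)$ be the zero or pole, of order $m=\pm1$. It depends analytically on $E$, and so does $\zeta_j=\xi(x_j,E)$. Integrating the local expansion of $p$ gives $\xi-\zeta_j=\rho^{1+m/2}$, where $\rho$ is a holomorphic coordinate at $x_j$, analytic in $E$. So $x(\cdot,E)$ continues to $\Sigma_j$. With $\gamma_j=m/(m+2)$ we have $\rho=(\xi-\zeta_j)^{1-\gamma_j}$, and the chain rule $\{x,\xi\}=\{\rho,\xi\}+\{x,\rho\}\rho'^2$ gives (H4) with remainder $O(|\xi-\zeta_j|^{-2\gamma_j})$. Near any other point of the closed strip, $x$ solves the regular equation $x'=1/(2p)$. By compactness and (H2), it extends slightly beyond the strip away from the $\zeta_j$, for all $E$ near $E_0$, and $U$ is bounded there. This proves the first part, with $\xc=\min_j\Imag\zeta_j$.

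If $V$ is rational, then $V'=O(x^{-2})$ and $p$ has a positive limit at complex infinity, so (H2) holds for discs of any radius. The metric $2|p||dx|$ is complete on $\C$ minus the multiple poles of $V$. Let $b$ be the distance in this metric from $\R$ to the non-empty set of zeros and simple poles of $E_0-V$. Then $x(\cdot,E_0)$ is a local isometry on $|\Imag\xi|<b$, so it extends continuously to the closure. The boundary points sent to zeros or poles form a non-empty bounded set, which is discrete by the local form above.
\end{proof}

In \cite{BJT} there is a single pair of points at which $p$ has a power singularity with exponent independent of $E$. Since $V$ does not depend on $E$, such a point is a simple zero of $E-V$ if it moves with $E$, and a simple pole otherwise. So that setting falls under the case $N=1$ of Proposition~\ref{crit}.

\section{The reflected wave in space and time}\label{s3}

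The reflected wave $\chi(x,t)$ is obtained by replacing $\phi$ with $\phi_{\rm refl}$ in \eqref{packet}. Replacing $\phi$ with $\phi_{\rm eff}$ defines $\chi_{\rm eff}(x,t)$. Norms without subscript are in $L^2(dx)$. Theorem~\ref{history}, applied to the function $e^{-\xc/\eps}e^{-itE/\eps}Q$, gives at once:

\begin{theorem}\label{anyQ}
Assume (H1)--(H3). For small $\eps$ and all $Q\in L^2(\Delta)$,
\[
\sup_{t\in\R}\|\chi(\cdot,t)-\chi_{\rm eff}(\cdot,t)\|\le C\eps\,\|e^{-\xc/\eps}Q\|_{L^2(\Delta)} .
\]
\end{theorem}

The natural size of $\chi$ is $\sqrt\eps\,\|e^{-\xc/\eps}Q\|_{L^2(\Delta)}$; compare Corollary~\ref{modulus}. We now specialize to sharply peaked densities.

\medskip\noindent{\bf (C1)} $N=1$, the function $\zeta_1=\xr+i\xc$ is $C^3$, and (H4)$_{1/2}$ holds. We put $\Gamma=-2i\sin(\pi\gamma_1/2)$.

\medskip\noindent{\bf (C2)} $Q=P(E,\eps)e^{-(G(E)+iJ(E))/\eps}$, where $G,J\in C^3(\Delta)$ are real and $P(\cdot,\eps)$ is bounded in $C^1(\Delta)$. The function $M=G+\xc$ attains its minimum at a single point $E^*$, which is interior to $\Delta$, and $M''(E^*)>0$.

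\medskip
Put $\cN=\eps^{3/4}e^{-M(E^*)/\eps}$ and
\[
S(E,x,t)=Et+J(E)+\xr(E)-\tfrac12\xi(x,E),\qquad a(x,E)=\frac{\xi(x,E)-\xr(E)}{\sqrt{2\xc(E)}} .
\]
Primes on $M$ and $S$ denote $E$-derivatives. The equation $S'(E^*,q_t,t)=0$ defines a classical trajectory $q_t$ of energy $E^*$. The place and time of birth are given by $a(x^*,E^*)=0$ and $q_{t^*}=x^*$. Let $a_x,a_E$ be the partial derivatives of $a$ at $(x^*,E^*)$, and set
\begin{gather*}
\tau=t-t^*,\qquad \kappa_t=\frac14\int_{x^*}^{q_t}\frac{dx'}{p(x',E^*)^3},\\
\lambda_t=M''(E^*)+iS''(E^*,q_t,t)=\lambda_{t^*}+i\kappa_t .
\end{gather*}
For a real function $\Omega(x,t)$ define, with principal square roots,
\begin{align*}
\chi[\Omega](x,t)={}&\Gamma P(E^*,\eps)\sqrt{\frac{2\pi\eps}{p(x,E^*)\lambda_t}}\,
\exp\Big(-\frac{M(E^*)+iS(E^*,x,t)}\eps-\frac{\Omega^2}{2\eps\lambda_t}\Big)\\
&\times\erf\Big(\frac{a_x(x-x^*)+ia_E\Omega/\lambda_t}{\sqrt{\eps(1+2a_E^2/\lambda_t)}}\Big).
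\end{align*}
We use two choices of $\Omega$. The first is
\[
\Og=\frac{x-q_t}{2p(q_t,E^*)} .
\]
The second involves the classical action. Let $F(x,E)=\int_{x^*}^xp(x',E)\,dx'$ and
\[
\varphi(x,t,E)=F(x,E)-F(x,E^*)-\tau(E-E^*),\qquad \cA(x,t)=\max_{E\in\Delta}\varphi(x,t,E).
\]
We put $\Oc=\Og$ for $\tau\le1$, and $\Oc=\operatorname{sgn}(x-q_t)\sqrt{2\kappa_t\cA}$ for $\tau>1$.

\begin{theorem}\label{closed}
Assume (H1)--(H3), (C1) and (C2).

(a) For small $\eps$,
\[
\sup_{t\in\R}\big\|\chi(\cdot,t)-\chi[\Oc](\cdot,t)\big\|\le C\sqrt\eps\,\cN=C\eps^{5/4}e^{-M(E^*)/\eps}.
\]

(b) If $V'(x)=O(x^{-2-\nu})$ as $x\to+\infty$ for some $\nu>0$, the same bound holds with $\Og$ in place of $\Oc$.
\end{theorem}

Without its last factor, $\chi[\Og]$ is the Gaussian of \cite[Theorem 6]{BJT}, apart from a constant phase and the point at which the prefactor is evaluated. The last factor switches this Gaussian on within a time of order $\sqrt\eps$. If the Stokes line crosses the real axis at a point independent of $E$, then $a_E=0$ and this factor is a real error function of $x$ alone. The modulus of $\chi$ has a Gaussian profile even for long-range potentials:

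\begin{corollary}\label{modulus}
Under the hypotheses of Theorem~\ref{closed}(a), for $\tau>1$ we have $\||\chi|-\varrho\|\le C\sqrt\eps\,\cN$, where
\[
\varrho(x,t)=|\Gamma P(E^*,\eps)|\sqrt{\frac{2\pi\eps}{p(x,E^*)|\lambda_t|}}\,
\exp\Big(-\frac{M(E^*)}\eps-\frac{M''(E^*)S'(E^*,x,t)^2}{2\eps|\lambda_t|^2}\Big).
\]
Moreover $\|\varrho\|=2\pi^{3/4}|\Gamma P(E^*,\eps)|M''(E^*)^{-1/4}\cN$.
\end{corollary}

So the relative error in Theorem~\ref{closed} is $O(\sqrt\eps)$ when $|\Gamma P(E^*,\eps)|\ge c$. The last theorem shows that both the rate and the decay threshold are optimal.

\begin{theorem}\label{sharp}
Assume (H1)--(H3), (C1), (C2) and $\Gamma\ne0$.

(i) There is a choice of $P$, with $|P|=1$, for which the error in either part of Theorem~\ref{closed} is at least $\sqrt\eps\,\cN$ at $\tau=2$, for all small $\eps$.

(ii) Suppose that $|P(E^*,\eps)|\ge c$, and that $x^2V'(x)$ has a non-zero limit and $V''(x)=O(x^{-3})$ as $x\to+\infty$. There are $c_0,\tau_0>0$ such that, for small $\eps$ and $\tau_0\le\tau\le e^{c_0/\sqrt\eps}$,
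\[
\|\chi(\cdot,t)-e^{\wp}\|\ge c_0\sqrt\eps\,(\log\tau)\,\cN
\]
for every complex polynomial $\wp$ of degree at most two. The same lower bound holds for $\|\chi-\chi[\Og]\|$.
\end{theorem}

An example for (ii) is $V(x)=x/(1+x^2)$ with $\Delta$ slightly above the barrier height $1/2$. Proposition~\ref{crit} applies, and the only nearest singularities are the two turning points next to the maximum.

\section{Analysis of the wave packets}\label{s4}

We begin with the estimate that removes the need for a rate of decay. Put
\[
e_l(x,E)=p^{-1/2}e^{il\xi},\qquad \|\beta\|_{\rm v}=\sup|\beta|+\int_\R\sup_E|\partial_x\beta(x,E)|\,dx .
\]

\begin{lemma}\label{wkb}
We have $\|e_l\|_\eps\le C$ for real $l$ with $|l|\ge1/(4\eps)$. For all $\beta$ and $K$ we have $\|\beta K\|_\eps\le\|\beta\|_{\rm v}\|K\|_\eps$.
\end{lemma}

\begin{proof}
Let $\eta\ge0$ be smooth, compactly supported in $(\sup V,\infty)$, and equal to $1$ on $\Delta$. The squared operator norm of $e_l$ is at most the norm of the operator on $L^2(\R)$ with kernel
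\[
\int\frac{\eta(E)}{\sqrt{p(x,E)p(x',E)}}\,e^{2il(x-x')\bar p}\,dE ,
\]
where $\bar p$ is the mean of $p(\cdot,E)$ between $x'$ and $x$. All $E$-derivatives of $p$ and $\bar p$ are bounded, and $\partial_E\bar p\ge c$. Two integrations by parts bound the kernel by $C\bk{l(x-x')}^{-2}$, and Schur's test bounds the norm by $C/|l|$.

For the second claim write $\beta(x,E)=\beta(0,E)+\int_0^x\partial_x\beta(x',E)\,dx'$. For fixed $x'$ the integrand is a function of $E$, multiplied by the indicator of a half line in $x$. Now apply Minkowski's inequality in $x'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{closed}]
We use the notation
\[
y=\frac{E-E^*}{\sqrt\eps},\quad u=\frac{a_x(x-x^*)}{\sqrt\eps},\quad X=|x-x^*|,\quad \mu=\lambda_{t^*},\quad \one=1_{\{x>x^*\}} .
\]
From $p=\sqrt{E-V}$ we get, for $E\in\Delta$,
\begin{equation}\label{F}
\partial_EF\asymp-\partial_E^2F\asymp x-x^*,\qquad |\partial_E^jF|\le C_jX,\qquad q_t-x^*\asymp\kappa_t\asymp\tau .
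\end{equation}
Also $\partial_E\varphi(x,t,E^*)=-S'(E^*,x,t)=\int_{q_t}^x dx'/(2p(x',E^*))\asymp x-q_t$. For real $\omega$,
\begin{align*}
\cG(\omega)&:=\int_\R e^{-\lambda_ty^2/2+i\omega y}\erf(u+a_Ey)\,dy\\
&\phantom{:}=\sqrt{\frac{2\pi}{\lambda_t}}\,e^{-\omega^2/(2\lambda_t)}\erf\Big(\frac{u+ia_E\omega/\lambda_t}{\sqrt{1+2a_E^2/\lambda_t}}\Big).
\end{align*}
To see this, note that both sides vanish as $u\to-\infty$, and that their $u$-derivatives agree by Gaussian integration. Thus $\chi[\Omega]=\mathcal K\,\cG(\Omega/\sqrt\eps)$, where
\[
\mathcal K=\sqrt\eps\,\Gamma P(E^*,\eps)\,p(x,E^*)^{-1/2}e^{-(M(E^*)+iS(E^*,x,t))/\eps}.
\]
Call a function \emph{negligible} if it is $O(\eps^{3/4})$ in $L^2(dx)$, uniformly in $t$. Its product with $\mathcal K$ is then $O(\sqrt\eps\,\cN)$.

\medskip\noindent\emph{Step 1: reduction to a model integral.}
By Theorem~\ref{anyQ} and (C2), we may replace $\chi$ by
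\[
\chi_{\rm eff}=\int_\Delta\Gamma_1P\,p^{-1/2}e^{-(M+iS)/\eps}\erf(a/\sqrt\eps)\,dE .
\]
We have $M+iS=M(E^*)+iS(E^*,x,t)-i\varphi+\Theta(E)$, where $\Theta$ does not depend on $x$ or $t$. It satisfies $\Real\Theta\ge c(E-E^*)^2$ and $\Theta=\frac\mu2(E-E^*)^2+O(|E-E^*|^3)$. Fix a smooth function $\eta(E)$ that equals $1$ near $E^*$ and whose support is an interval in the interior of $\Delta$. By Theorem~\ref{refl},
\begin{equation}\label{dens}
\big|\Gamma_1Pe^{-\Theta/\eps}-\Gamma P(E^*,\eps)\,\eta\,e^{-\mu y^2/2}\big|\le C\sqrt\eps\,e^{-cy^2}.
\end{equation}
Next, $a$ differs from its linearization at $(x^*,E^*)$ by $O(X^2+\eps y^2)$. For $|u|\le C_1\bk y$ the numbers $a/\sqrt\eps$ and $u+a_Ey$ therefore differ by $O(\sqrt\eps\bk y^2)$. For $|u|\ge C_1\bk y$, with $C_1$ large, they differ by $O(\sqrt\eps u^2)$ and both are $\asymp u$. Hence
\begin{equation}\label{erfs}
\begin{split}
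\|\erf(a/\sqrt\eps)-\one\|&\le C\eps^{1/4}\bk y,\\
\|\erf(a/\sqrt\eps)-\erf(u+a_Ey)\|&\le C\eps^{3/4}\bk y^3 .
\end{split}
\end{equation}
To estimate the contribution of the difference \eqref{dens} to $\chi_{\rm eff}$, write $\erf=\one+(\erf-\one)$. The first part is $O(\sqrt\eps\,\cN)$ by Lemma~\ref{wkb}. So is the second, by Minkowski's inequality in $E$ and the first line of \eqref{erfs}. The second line lets us linearize $a$ at the same cost. We obtain $\|\chi-\mathcal KI\|\le C\sqrt\eps\,\cN$, where
\[
I=\int\tilde\eta\,e^{-\mu y^2/2}e^{i\varphi/\eps}\erf(u+a_Ey)\,dy,\qquad \tilde\eta=\eta(E)\sqrt{p(x,E^*)/p(x,E)} .
\]
It remains to show that $I-\cG(\Omega/\sqrt\eps)$ is negligible.

We record two consequences of integration by parts in $y$. First, by \eqref{F},
\begin{equation}\label{N1}
|\partial_E\varphi|\ge c(1+|\tau|+X)\text{ on }\operatorname{supp}\eta\quad\Longrightarrow\quad |I|\le C_m\Big(\frac{\sqrt\eps}{1+|\tau|+X}\Big)^m
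\end{equation}
for every $m$. Second,
\begin{equation}\label{N2}
|\cG(\omega)|\le C_m|\lambda_t/\omega|^m .
\end{equation}
Both remain true if $\erf$ is replaced by $1$ or by $\erf-\one$.

\medskip\noindent\emph{Step 2: $|\tau|\le1$.}
Put $\omega=\Og/\sqrt\eps$. For $X\ge C_2$, with $C_2$ large, $I$ and $\cG(\omega)$ are negligible by \eqref{N1} and \eqref{N2}. For $X\le C_2$ let $\omega_0=\partial_E\varphi(x,t,E^*)/\sqrt\eps$. Then $\omega_0\asymp\omega$ and $\omega_0-\omega=O(\sqrt\eps\,\omega^2)$. By Taylor's formula,
\[
\varphi/\eps=\omega_0y-\kappa_ty^2/2+O\big(\sqrt\eps(|\omega|y^2+|y|^3)\big),
\]
with corresponding bounds for the $y$-derivatives. So $I-\cG(\omega_0)$ is the Fourier transform, at $-\omega_0$, of a function whose Schwartz seminorms are $O(\sqrt\eps\bk\omega)$. Moreover $\partial_\omega\cG=O(\bk\omega^{-4})$. Hence $|I-\cG(\omega)|\le C\sqrt\eps\bk\omega^{-2}$, which is negligible.

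\medskip\noindent\emph{Step 3: $|\tau|>1$, away from the packet.}
Here $|\lambda_t|\asymp|\tau|$, and $\Omega$ may be either $\Og$ or $\Oc$. Write $I=\one I_0+I_1$ and $\cG=\one\cG_0+\cG_1$, where $I_0$ and $\cG_0$ are the integrals with $\erf$ replaced by $1$. Thus $\cG_0=\sqrt{2\pi/\lambda_t}\,e^{-\omega^2/(2\lambda_t)}$. Splitting the integrals at $|a_Ey|=|u|/2$ gives $|I_1|+|\cG_1|\le Ce^{-cu^2}$. If $X$ is less than a small constant, then $|\partial_E\varphi|\ge|\tau|/2$ on $\Delta$ and $|\Omega|\ge c|\tau|$, so \eqref{N1} and \eqref{N2} apply. Hence $I_1$ and $\cG_1$ are negligible.

Let $R_t$ be the set of $x>x^*$ for which $\varphi$ has a critical point $\hat E(x)\in\Delta$. It is empty for $\tau<-1$. For $\tau>1$ it is an interval containing $q_t$, on which $X\asymp\tau$. Let $x>x^*$ lie outside $R_t$. Then $\partial_E\varphi$ has constant sign on $\Delta$, and \eqref{F} gives $|\partial_E\varphi|\ge cX$ on $\operatorname{supp}\eta$. Since also $|\partial_E\varphi|\ge|\tau|-CX$, we get $|\partial_E\varphi|\ge c(|\tau|+X)$ there. It follows that \eqref{N1} applies, and that $|x-q_t|$ and $\cA$ are at least $c(|\tau|+X)$. Therefore
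\[
|\cG_0(\Omega/\sqrt\eps)|\le C|\tau|^{-1/2}\exp\Big(-\frac{c(|\tau|+X)}{\eps|\tau|}\Big).
\]
So $\one I_0$ and $\one\cG_0$ are negligible outside $R_t$.

\medskip\noindent\emph{Step 4: $\tau>1$ and $x\in R_t$.}
Put $Y=(x-q_t)/(\sqrt\eps\,\tau)$, so that $\hat E-E^*\asymp\sqrt\eps\,Y$ by \eqref{F}. Define
\[
Z(E)=(E-\hat E)\Big(\frac2{\kappa_t}\int_0^1(1-s)\,\big|\partial_E^2F(x,\hat E+s(E-\hat E))\big|\,ds\Big)^{1/2}.
\]
Then $\varphi=\cA-\kappa_tZ^2/2$. By \eqref{F}, all derivatives of $Z$ are bounded and $Z'\asymp1$. Also $Z'(\hat E)^2=|\partial_E^2F(x,\hat E)|/\kappa_t=1+O(\sqrt\eps|Y|)$, so $Z'(E^*)=1+O(\sqrt\eps|Y|)$. Since $\varphi$ vanishes at $E^*$, we have
\begin{equation}\label{Om}
\Oc=-\kappa_tZ(E^*),\qquad -S'(E^*,x,t)=\Oc\,Z'(E^*).
\end{equation}
With $\omega=\Oc/\sqrt\eps$ and the new variable $\tilde y=(Z(E)-Z(E^*))/\sqrt\eps$, the phase is exactly $\varphi/\eps=\omega\tilde y-\kappa_t\tilde y^2/2$. Therefore
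\[
I_0-\cG_0(\omega)=\int\beta(\tilde y)\,e^{i\omega\tilde y-i\kappa_t\tilde y^2/2}\,d\tilde y,\qquad
\beta=\frac{\tilde\eta\,e^{-\mu y^2/2}}{Z'(E)}-e^{-\mu\tilde y^2/2}.
\]
On $\Delta$ we have $y\asymp\tilde y$ and $dy/d\tilde y=1+O(\sqrt\eps(|Y|+|\tilde y|))$, and the higher derivatives of $y(\tilde y)$ are $O(\sqrt\eps)$. So the Schwartz seminorms of $\beta$ are $O(\sqrt\eps\bk Y)$. In terms of the Fourier transform $\hat\beta$, the last integral has modulus
\[
\frac1{\sqrt{2\pi\kappa_t}}\Big|\int\hat\beta(s)\,e^{is^2/(2\kappa_t)}e^{is\omega/\kappa_t}\,ds\Big|
\le C\sqrt\eps\bk Y\,\kappa_t^{-1/2}\bk{\omega/\kappa_t}^{-3},
\]
because $\kappa_t\ge c$. As $\omega/\kappa_t\asymp Y$, we get $|I_0-\cG_0(\omega)|\le C\sqrt{\eps/\tau}\,\bk Y^{-2}$. This is negligible, since $dx=\sqrt\eps\,\tau\,dY$. Part (a) is proved.

\medskip\noindent\emph{Step 5: part (b).}
By Steps 2 and 3 it is enough to compare the two choices of $\Omega$ in $\cG_0$, for $\tau>1$ and $x\in R_t$. Put $\hat p=p(x,\hat E)$, $p_*=p(x,E^*)$ and
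\[
\ell_j=\int_{x^*}^x\frac{dx'}{p(x',\hat E)^j},\qquad \Lambda=\int_{x^*}^x\frac{V(x')-V(x)}{p(x',\hat E)^5}\,dx'=\hat p^2\ell_5-\ell_3 .
\]
Differentiating $\partial_EF(x,\hat E)=\tau$ gives $\partial_x\hat E=2/(\hat p\,\ell_3)$. From this and $\partial_x\cA=\hat p-p_*$ we compute
\begin{equation}\label{A2}
\partial_x^2\cA=\frac1{\hat p^2\ell_3}+\frac{V'}2\Big(\frac1{p_*}-\frac1{\hat p}\Big),\qquad
\partial_x\frac1{\hat p^2\ell_3}=\frac{3\Lambda}{\hat p^5\ell_3^3}+\frac{V'}{\hat p^4\ell_3}.
\end{equation}
On $R_t$ we have $\ell_3\asymp\tau$ and $V'(x)=O(\tau^{-2})$. Moreover $|\Lambda|\le C\int_{x^*}^\infty(x'-x^*)|V'(x')|\,dx'<\infty$. Hence
\[
\partial_x^2\cA=\frac1{4\kappa_t\,p(q_t,E^*)^2}+O\big(\tau^{-3}|x-q_t|\big).
\]
Since $\cA$ and $\partial_x\cA$ vanish at $q_t$, this gives $|\Oc^2-\Og^2|\le C\eps^{3/2}\tau|Y|^3$. For both choices of $\Omega$ we have $\Real(\Omega^2/(\eps\lambda_t))\ge cY^2$. So the two values of $\cG_0$ differ by at most $C\sqrt{\eps/\tau}\,|Y|^3e^{-cY^2}$, which is negligible.
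\end{proof}

\begin{proof}[Proof of Corollary~\ref{modulus}]
By \eqref{Om}, on $R_t$ we have $|\Oc^2-S'^2|\le C\eps^{3/2}\tau^2|Y|^3$, and both $\Oc^2$ and $S'^2$ are $\asymp\eps\tau^2Y^2$. So $|\mathcal K\cG_0|$ and $\varrho$ differ by $O(\sqrt\eps\,\cN)$ in $L^2(R_t)$. Outside $R_t$ we have $|S'|\ge c(\tau+X)$, and we argue as in Step 3. The norm of $\varrho$ is a Gaussian integral in the variable $S'$, as $|dS'|=dx/(2p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
(i) Let $\chi$ be the reflected wave for $P=1$. For $P=e^{iK(E-E^*)}$ the approximations in Theorem~\ref{closed} are unchanged, while the reflected wave is $e^{-iKE^*}\chi(x,t-K\eps)$. Apply Theorem~\ref{closed} and Corollary~\ref{modulus} with $P=1$. The error for the new density is then at least
\[
\|\varrho(\cdot,t-K\eps)-\varrho(\cdot,t)\|-C\sqrt\eps\,\cN ,
\]
with $C$ independent of $K$. At $\tau=2$ the first term compares two Gaussians in $S'$ of width $\asymp\sqrt\eps$ whose centres are $K\eps$ apart. For small $\eps$ it is at least $cK\sqrt\eps\,\cN$. Now take $K$ large.

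(ii) Let $v=\sqrt\eps\,\tau$. For small $\eps$ the interval $[q_t,q_t+4v]$ lies in $R_t$. On it, by Steps 3 and 4, $\chi=e^{\mathcal L}+O(\sqrt\eps\,\cN)$ in $L^2$. Here $|e^{\mathcal L}|\asymp\cN v^{-1/2}$ and
\[
\mathcal L=\text{const}-\tfrac12\log p(x,E^*)+\frac i\eps F(x,E^*)-\frac{\kappa_t}{\eps\lambda_t}\cA .
\]
Let $D^3$ be the third forward difference with step $v$. The hypotheses on $V'$ and $V''$ show that the terms with $\log p$ and $F$ contribute $O(\sqrt\eps)$ to $D^3\mathcal L$. By \eqref{A2}, they also give $\partial_x^3\cA=3\Lambda/(\hat p^5\ell_3^3)+O(\tau^{-3})$. Now $x(V(x)-V(+\infty))$ has a non-zero limit. So for large $\tau$ the function $\Lambda$ has constant sign and $|\Lambda|\asymp\log\tau$. Hence
\[
|D^3\mathcal L|\asymp\sqrt\eps\log\tau\quad\text{on }[q_t,q_t+v],\qquad\text{for }\tau\ge\tau_0 .
\]
Suppose that $\|e^{\mathcal L}-e^\wp\|\le\theta\cN$ on $[q_t,q_t+4v]$, with $\theta$ small. By Chebyshev's inequality there is $x\in[q_t,q_t+v]$ such that $e^{\wp-\mathcal L}=1+O(\theta)$ at the four points $x+jv$, $0\le j\le3$. As $D^3\wp=0$, we get $e^{D^3\mathcal L(x)}=1+O(\theta)$. While $\sqrt\eps\log\tau$ is below a small constant, this forces $\theta\ge c\sqrt\eps\log\tau$. The error $O(\sqrt\eps\,\cN)$ is absorbed by enlarging $\tau_0$. The same argument applies to $\chi[\Og]$, because the logarithm of $\mathcal K\cG_0(\Og/\sqrt\eps)$ has third difference $O(\sqrt\eps)$.
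\end{proof}

\section{The trace formula}\label{s5}

We prove Theorem~\ref{trace}. For $\Imag k\ge0$ let $m$ be the matrix with columns $e^{ik\xi/2}f$ and $e^{-ik\xi/2}g$. The first column solves the Volterra system
\[
m_{11}(\xi)=1+\int_{-\infty}^\xi\vartheta\,m_{21}\,d\xi',\qquad
m_{21}(\xi)=\int_{-\infty}^\xi e^{ik(\xi-\xi')}\vartheta\,m_{11}\,d\xi',
\]
and the second column solves the analogous system from $+\infty$. Iteration shows that $m$ is bounded, continuous in $k$, and holomorphic for $\Imag k>0$. One integration by parts in the off-diagonal equations gives
\begin{equation}\label{m}
m=1+O(\bk k^{-1}),
\end{equation}
uniformly in $\xi$. Under \eqref{L1} this is also uniform in $E$.

The determinant $\det m=\det(f,g)$ does not depend on $\xi$, and it does not vanish. For real $k$ it equals $A$, because $\det(g^*,g)=1$. If it vanished for some $k$ with $\Imag k>0$, then $f$ would decay at both ends. This contradicts
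\[
(|f_1|^2-|f_2|^2)'=\Imag k\,(|f_1|^2+|f_2|^2)>0 .
\]
So $\Pi_+=m\pi_0m^{-1}$, the projection onto $f$ along $g$, is holomorphic in the upper half plane and continuous on its closure. For $\Imag k\le0$ put $\Pi_-(k)=1-\sigma_1\overline{\Pi_+(\bar k)}\sigma_1$. For real $k$ this is the projection onto $g^*$ along $f^*=\sigma_1\bar f$.

\begin{lemma}\label{exp}
For each $n$ we have $\Pi_\pm=\pi^{(n)}+O(|k|^{-n})$ as $k\to\infty$ in the closed half plane $\pm\Imag k\ge0$.
\end{lemma}

\begin{proof}
Let $\Imag k\ge0$ and $Y=m^{-1}\pi^{(n)}m$. From $m'=\cH m+\frac{ik}2m\sigma_3$ we get
\[
Y'+\tfrac{ik}2[\sigma_3,Y]=m^{-1}(\nabla\pi^{(n)})\,m .
\]
Each $\pi_j$ with $j\ge1$ is a polynomial without constant term in $\vartheta$ and its derivatives. So by \eqref{defect} and \eqref{m} the right side is $O(|k|^{-n})$ in $L^1(d\xi)$, and $\pi^{(n)}\to\pi_0$ as $\xi\to\pm\infty$. The normalization of $f$ and $g$ now shows that the first column of $Y$ tends to $(1,0)^\top$ at $-\infty$, and that the second column tends to $0$ at $+\infty$. We integrate the first column from $-\infty$ and the second from $+\infty$. The propagators are $1$ and $e^{ik|\xi-\xi'|}$, which are bounded. Hence $Y=\pi_0+O(|k|^{-n})$, which is the claim for $\Pi_+$. The claim for $\Pi_-$ follows, since $1-\sigma_1\bar\pi_0\sigma_1=\pi_0$ and $-\sigma_1\bar\pi_j\sigma_1=\pi_j$ for $j\ge1$.
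\end{proof}

In particular $\Pi_+-\Pi_-$ decays faster than any power on the real axis. Apply Cauchy's theorem to $k^j\Pi_\pm$ on the upper and lower halves of the disc $|k|<R$, and let $R\to\infty$. By Lemma~\ref{exp} the two arcs together contribute $2\pi i\,\pi_{j+1}$, so
\[
\int_\R s^j(\Pi_+-\Pi_-)(\xi,s)\,ds=-2\pi i\,\pi_{j+1}(\xi).
\]
For real $k$ we have $f=Ag^*+Bg$ and $f^*=\bar Ag+\bar Bg^*$. Hence, for $\psi\in\C^2$,
\[
\Pi_+\psi=(g^*+rg)\det(\psi,g),\qquad \Pi_-\psi=g^*\det(\psi,g+\bar rg^*).
\]
The difference is $r\,g\det(\psi,g)-\bar r\,g^*\det(\psi,g^*)$. This proves Theorem~\ref{trace}.\qed

\section{Asymptotic behaviour at optimal truncation}\label{s6}

We use variation of constants for \eqref{LG}. For a solution $w$ with $k=s$, define $\alpha$ and $\beta$ by
\[
w=\alpha e^{-is\xi/2}+\beta e^{is\xi/2},\qquad w'=\tfrac{is}2\big(-\alpha e^{-is\xi/2}+\beta e^{is\xi/2}\big).
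\]
Then
\begin{equation}\label{voc}
\alpha'=-\frac U{is}(\alpha+\beta e^{is\xi}),\qquad \beta'=\frac U{is}(\alpha e^{-is\xi}+\beta).
\end{equation}
Suppose that $(\alpha,\beta)=(1,0)$ at the start of a path along which $\Imag(s\xi)$ does not decrease. Gronwall's inequality for $\alpha$ and $\beta e^{is\xi}$ gives the usual Liouville--Green bound (cf.\ \cite[Chapter 6]{Ol})
\begin{equation}\label{olver}
|\alpha-1|+|\beta e^{is\xi}|\le\exp\Big(\frac2{|s|}\int|U|\,|d\xi|\Big)-1 .
\end{equation}
The mirror statement holds for initial data $(0,1)$ if $\Imag(s\xi)$ does not increase. If $w=\psi_1+\psi_2$, then $\alpha e^{-is\xi/2}=\psi_1-\vartheta w/(is)$ and $\beta e^{is\xi/2}=\psi_2+\vartheta w/(is)$. So for real $s$ the solution $f_1+f_2$ has $(\alpha,\beta)\to(1,0)$ at $-\infty$ and $(\alpha,\beta)\to(A,B)$ at $+\infty$. Likewise $g_1+g_2$ has $(\alpha,\beta)\to(0,1)$ at $+\infty$.

\begin{proof}[Proof of Theorem~\ref{refl}]
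We first work near $\bar\zeta_j$, with $z=\xi-\bar\zeta_j$ in place of $\xi$ in the above formulas. By (H3) and reflection, $|U|\le C|z|^{-2}$ for $0<|z|<2\delta$ and $-2\delta<\arg z<\pi+2\delta$. Let $w_-$ and $w_+$ be the solutions with $(\alpha,\beta)=(1,0)$ at $z_-=\delta e^{i(\pi+\delta)}$ and at $z_+=\delta e^{-i\delta}$, respectively. Let $w_0$ be the solution with $(\alpha,\beta)=(0,1)$ at $i\delta$.

Let $|s|$ be large and $|\arg s|\le\delta/2$. Then $\Imag(sz)$ increases along the segments from $z_\pm$ to $i\delta$ and from $z_\pm$ to $i/|s|$. The integral of $|U|$ is $O(1)$ on the former and $O(|s|)$ on the latter. We evaluate Wronskians at the end points and use \eqref{olver}:
\[
W(w_\pm,w_0)=is\,(1+O(1/|s|)),\qquad W(w_+,w_-)=O(|s|).
\]
Hence
\[
w_-=(1+O(1/|s|))\,w_++\Gamma_jw_0,\qquad \Gamma_j:=W(w_+,w_-)/W(w_+,w_0).
\]
The function $\Gamma_j$ is bounded and holomorphic in $s$. By Cauchy's estimate, $|\partial_s\Gamma_j|\le C/s$ for real $s$.

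Now let $s$ be real and $0<v\le\delta/2$. Apply \eqref{olver} on the segments from $z_\pm$ and from $i\delta$ to the points $\pm\delta/2+iv$, where $U$ is bounded. Up to $O(1/s)$, the vector $(\alpha,e^{-sv}\beta)$ equals $(1,0)$ for $w_-$ at the left point and for $w_+$ at the right point. For $e^{sv}w_0$ it equals $(0,1)$ at both points, up to $O(1/s)$. So the matrix that transports this vector from $-\delta/2+iv$ to $\delta/2+iv$ is
\begin{equation}\label{local}
\begin{pmatrix}1&0\\ \Gamma_je^{-sv}&1\end{pmatrix}+O(1/s).
\end{equation}

We return to the variable $\xi$ and follow $f_1+f_2$ along the line $\Imag\xi=-y$, where $y=\xc-1/s$. By (H2), $U$ tends to zero uniformly at the ends of the strip. So the vector $(\alpha,e^{sy}\beta)$ has the limits $(1,0)$ and $(A,e^{sy}B)$ on this line. By \eqref{voc} it solves a linear system whose matrix has norm $O(|U|/s)$. Outside the segments $|\Real\xi-\xrj|\le\delta/2$, the integral of $|U|$ is bounded by (H2) and (H3), so the transfer matrices there are $1+O(1/s)$. Across the $j$-th segment we use \eqref{local} with $v=\xcj-y$. The change from $z$ to $\xi$ conjugates \eqref{local} by a diagonal unitary matrix and turns its lower left entry into $\Gamma_je^{-is\bar\zeta_j+sy}$. When these bounded triangular matrices are multiplied, the lower left entries add. Hence
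\[
A=1+O(1/s),\qquad B=\sum_j\Gamma_je^{-is\bar\zeta_j}+O(s^{-1}e^{-s\xc}),
\]
which proves the first claim.

Finally assume (H4)$_\sigma$, and use \eqref{local} with $v=1/s$. Let $U_0=\gamma_j(\gamma_j-2)/(4z^2)$. On the segment, $s^{-1}\int(|U|+|U_0|)\le C$ and $s^{-1}\int|U-U_0|\le Cs^{-\min(\sigma,1)}$. By Gronwall's inequality, replacing $U$ with $U_0$ changes the transfer matrix by $O(s^{-\min(\sigma,1)})$. Extending the segment to the whole line then costs $O(1/s)$. The equation with $U_0$ is solved by $\mathsf h_\pm(sz/2)$, where
\[
\mathsf h_\pm(z)=\sqrt{\pi z/2}\;e^{\pm i\pi(2\nu+1)/4}H_\nu^{(1,2)}(z),\qquad \nu=(1-\gamma_j)/2 .
\]
By \cite[9.2.3, 9.2.4]{AbSt} we have $\mathsf h_+\sim e^{iz}$ for $-\pi<\arg z<2\pi$ and $\mathsf h_-\sim e^{-iz}$ for $-2\pi<\arg z<\pi$. By \cite[9.1.37]{AbSt},
\[
\mathsf h_+(e^{-i\pi}z)=\mathsf h_-(z)-2i\cos(\pi\nu)\,\mathsf h_+(z).
\]
So the solution with $(\alpha,\beta)=(1,0)$ at the left end of the line has $(\alpha,\beta)=(1,-2i\sin(\pi\gamma_j/2))$ at the right end. Comparison with \eqref{local} completes the proof.
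\end{proof}

Theorem~\ref{refl} gives $|r(s)|\le Ce^{-\xc|s|}$ on $\R$. Inserting this and \eqref{m} into Theorem~\ref{trace}, we find for $j\ge0$ and $n\ge1$
\begin{equation}\label{late}
\|\pi_{j+1}\|\le\frac{C\,j!}{\xc^{j+1}},\qquad
b_{n+1}(\xi)=\frac i{2\pi}\int_\R s^nr(s)e^{is\xi}\,ds+O\Big(\frac{(n-1)!}{\xc^n}\Big).
\end{equation}
From now on $k=1/\eps$ and $n$ is as in Definition~\ref{def}. The numbers $j!(\eps/\xc)^{j+1}$ decrease for $j<n$. The first is $O(\eps)$ and the second is $O(\eps^2)$, so $\pi^{(n)}=\pi_0+O(\eps)$. In particular $\Pi$ is well defined. Stirling's formula gives
\begin{equation}\label{stirling}
\eps^nn!\,\xc^{-n}\le C\eps^{-1/2}e^{-k\xc}.
\end{equation}
Far from the singularities we need a better bound than \eqref{late}. It is a simple case of the estimates in \cite{BeTe2}, and we include the short proof.

\begin{lemma}\label{far}
If $L$ is large enough, then $\eps^n\|\pi_{n+1}\|\le C\eps\,h(x)e^{-k\xc}$ for $|x|\ge L$.
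\end{lemma}

\begin{proof}
Put $R=\xc+\delta_0$ and $\theta=Rh(x)$. The Taylor series of $\vartheta$ at $\xi(x,E)$, in the variable $z$, is majorized by $\theta/(R-z)$. We claim that those of $b_j$ and $d_j$ are majorized by
\[
\theta(1+2\theta)^{j-1}(j-1)!\,(R-z)^{-j}.
\]
This follows by induction from \eqref{rec}, because $j!+2\theta(j-1)!\le(1+2\theta)j!$ and $\sum_{l=1}^j(l-1)!(j-l)!\le j!$. For large $L$ we have $R/(1+2\theta)\ge\xc+\delta_0/2$. Then $\|\pi_{n+1}\|\le Ch(x)\,n!\,(\xc+\delta_0/2)^{-n}$, and \eqref{stirling} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{history}]
Take $L$ so large that Lemma~\ref{far} holds and $\xi(-L,E)+1\le\xrj\le\xi(L,E)-1$ for all $j$ and $E$.

\medskip\noindent\emph{Step 1: the equation for the reflected amplitude.}
The map $\pi^{(n)}\mapsto\Pi$ is analytic near $\pi_0$ and commutes with conjugation. Its differential at $\pi_0$ takes the off-diagonal part of a matrix. Since $\nabla\pi^{(n)}$ is off-diagonal by \eqref{defect},
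\[
\nabla\Pi=\nabla\pi^{(n)}+O(\eps^{n+1}\|\pi_{n+1}\|).
\]
Write $(1-\Pi)f=c_1g^*+c_2g$. Then $c_1$ and $c_2$ vanish at $-\infty$, and
\[
(c_1',c_2')^\top=-(g^*,g)^{-1}(\nabla\Pi)f .
\]
By \eqref{m} and \eqref{defect},
\[
c_1'=O(\eps^{n+1}\|\pi_{n+1}\|),\qquad c_2'=-i\eps^nb_{n+1}e^{-ik\xi}+O(\eps^{n+1}\|\pi_{n+1}\|).
\]
For $|x|\ge L$ both derivatives are $O(\eps h(x)e^{-k\xc})$, by Lemma~\ref{far}. For $|x|\le L$, \eqref{late} and \eqref{stirling} give $c_1'=O(\sqrt\eps\,e^{-k\xc})$ and
\begin{equation}\label{c2}
c_2'=\frac1{2\pi}\int_\R(s/k)^nr(s)e^{i(s-k)\xi}\,ds+O(\sqrt\eps\,e^{-k\xc}).
\end{equation}
In particular $\|e^{k\xc}c_1\|_{\rm v}\le C\sqrt\eps$ and $\|e^{k\xc}c_2\|_{\rm v}\le C/\sqrt\eps$.

With $w=g_1+g_2$ we have $\phi_{\rm refl}=p^{-1/2}(c_1\bar w+c_2w)$. Here $p^{-1/2}w=\alpha e_{-k/2}+\beta e_{k/2}$, and \eqref{voc} and \eqref{L1} give $\|\alpha\|_{\rm v}+\|\beta-1\|_{\rm v}\le C\eps$. Lemma~\ref{wkb} now yields
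\begin{equation}\label{red}
\big\|e^{k\xc}(\phi_{\rm refl}-c_2e_{k/2})\big\|_\eps\le C\sqrt\eps .
\end{equation}

\medskip\noindent\emph{Step 2: Gaussian approximation in the spectral variable.}
Let $c_{\rm eff}$ be the sum in the definition of $\phi_{\rm eff}$, so that $\phi_{\rm eff}=c_{\rm eff}\,e_{k/2}$. Put
\[
D(s,E)=e^{k\xc}\Big((s/k)^nr(s)-\sum_jr_j\,e^{-i(s-k)\xrj}\,e^{-\xc(s-k)^2/(2k)}\Big).
\]
By \eqref{c2} and Gaussian integration, for $|x|\le L$,
\[
e^{k\xc}(c_2-c_{\rm eff})'=\frac1{2\pi}\int D(s,E)\,e^{i(s-k)\xi}\,ds+O(\sqrt\eps).
\]
Let $\hat x$ be the point of $[-L,L]$ closest to $x$, and put
\[
\mathcal I_s(x,E)=\frac1{2\pi}\int_{\xi(-L,E)}^{\xi(\hat x,E)}e^{i(s-k)\xi'}\,d\xi' .
\]
For $|x|\ge L$ the function $e^{k\xc}\partial_xc_{\rm eff}$ is $O(e^{-cx^2/\eps})$. Therefore
\begin{equation}\label{rest}
\Big\|e^{k\xc}(c_2-c_{\rm eff})-\int D(s,E)\,\mathcal I_s\,ds\Big\|_{\rm v}\le C\sqrt\eps .
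\end{equation}

We estimate $D$ in three regions. Let $s=k(1+\theta)$ with $|\theta|\le1/4$. Since $n=k\xc+O(1)$,
\[
(s/k)^ne^{-(s-k)\xc}=\exp\big(k\xc(\log(1+\theta)-\theta)+O(|\theta|)\big).
\]
This differs from $e^{-k\xc\theta^2/2}$ by at most $C(|\theta|+k|\theta|^3)e^{-ck\theta^2}$. Moreover the function $\Gamma_j(s)e^{-s(\xcj-\xc)}$ has derivative $O(1/s)$. By Theorem~\ref{refl}, with a smaller $c$,
\begin{equation}\label{D1}
|D|\le C\,\frac{1+|s-k|}k\,e^{-c(s-k)^2/k}\qquad\text{for }|s-k|\le k/4 .
\end{equation}
The bound $|r(s)|\le Ce^{-\xc|s|}$ gives in the same way
\begin{equation}\label{D2}
|D|\le Ce^{-c(s+k)^2/k}\qquad\text{for }|s+k|\le k/4 .
\end{equation}
For all other $s$, the number $\rho=|s|/k$ satisfies $\rho-1-\log\rho\ge c(1+\rho+|\log\rho|)$. So the integral of $\sup_E|D|$ over these $s$ is $O(e^{-ck})$.

\medskip\noindent\emph{Step 3: the operator estimate.}
For all $s$ we have $\|\mathcal I_s\|_{\rm v}\le C$, hence $\|\mathcal I_se_{k/2}\|_\eps\le C$. Moreover
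\begin{align*}
2\pi i(s-k)\,\mathcal I_s\,e_{k/2}={}&1_{\{|x|\le L\}}\,e_{s-k/2}\\
&+\Big(1_{\{x>L\}}e^{i(s-k)\xi(L,E)}-1_{\{x\ge-L\}}e^{i(s-k)\xi(-L,E)}\Big)e_{k/2}.
\end{align*}
In the regions of \eqref{D1} and \eqref{D2} we have $|s-k/2|\ge k/4$. There Lemma~\ref{wkb} gives $\|\mathcal I_se_{k/2}\|_\eps\le C/(1+|s-k|)$. By Minkowski's inequality,
\begin{align*}
\Big\|\int D\,\mathcal I_s\,e_{k/2}\,ds\Big\|_\eps&\le\int\sup_E|D(s,E)|\,\|\mathcal I_se_{k/2}\|_\eps\,ds\\
&\le\frac Ck\int e^{-cs^2/k}\,ds+Ce^{-ck}\le C\sqrt\eps .
\end{align*}
Together with \eqref{red}, \eqref{rest} and Lemma~\ref{wkb}, this proves the estimate of the theorem.

The two replacements in the statement change $e^{k\xc}r_j$ by $O(\eps)$, by Theorem~\ref{refl}. Each error function has $\|\cdot\|_{\rm v}$-norm $O(\eps^{-1/2})$, so by Lemma~\ref{wkb} the replacements cost $O(\sqrt\eps)$.
\end{proof}

\begin{remark}\label{amb}
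The pointwise bound in Theorem~\ref{history} is optimal when $N=1$ and $|\Gamma_1|\ge c$. Indeed, Definition~\ref{def} always admits two consecutive integers $n$ and $n+1$. As in Step 1, passing from the first to the second changes $\phi_{\rm refl}$ by
\[
-p^{-1/2}e^{-ik\xi/2}\eps^{n+1}b_{n+1}+O(\eps^{3/2}e^{-k\xc}).
\]
By \eqref{late}, \eqref{D1} and $r(-s)=\overline{r(s)}$, for $\xi-\xr=O(\eps)$ we have
\[
\eps^{n+1}b_{n+1}=i\sqrt{\frac\eps{2\pi\xc}}\Big(r_1e^{ik\xi}+(-1)^n\,\overline{r_1e^{ik\xi}}\Big)+O(\eps e^{-k\xc}).
\]
For a suitable such $\xi$ the bracket has modulus $2|r_1|$. So the two reflected waves differ by at least $c\sqrt\eps\,e^{-\xc/\eps}$, and no formula can approximate both to a better order.
\end{remark}

\begin{thebibliography}{GHSZ}

\bibitem[AbSt]{AbSt} M.~Abramowitz and I.~A.~Stegun (Eds.). {\em Handbook of Mathematical Functions}, Dover, New York (1972).

\bibitem[AKKM]{AKKM} A.~Arnold, C.~Klein, J.~K\"orner and J.~M.~Melenk. {\em Optimally truncated WKB approximation for the 1D stationary Schr\"odinger equation in the highly oscillatory regime}, arXiv:2401.10141.

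\bibitem[Be1]{Be1} M.~V.~Berry. {\em Waves near Stokes lines}, Proc.\ R.\ Soc.\ Lond.\ A {\bf 427}, 265--280 (1990).

\bibitem[Be2]{Be2} M.~V.~Berry. {\em Histories of adiabatic quantum transitions}, Proc.\ R.\ Soc.\ Lond.\ A {\bf 429}, 61--72 (1990).

\bibitem[BeHo]{BeHo} M.~V.~Berry and C.~J.~Howls. {\em Hyperasymptotics}, Proc.\ R.\ Soc.\ Lond.\ A {\bf 430}, 653--668 (1990).

\bibitem[BeLi]{BeLi} M.~V.~Berry and R.~Lim. {\em Universal transition prefactors derived by superadiabatic renormalization}, J.\ Phys.\ A {\bf 26}, 4737--4747 (1993).

\bibitem[BJT]{BJT} V.~Betz, A.~Joye and S.~Teufel. {\em Emergence of exponentially small reflected waves}, Asymptotic Analysis {\bf 64}, 53--100 (2009). Our references are to arXiv:0804.3717.

\bibitem[BeTe1]{BeTe1} V.~Betz and S.~Teufel. {\em Precise coupling terms in adiabatic quantum evolution}, Ann.\ Henri Poincar\'e {\bf 6}, 217--246 (2005).

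\bibitem[BeTe2]{BeTe2} V.~Betz and S.~Teufel. {\em Precise coupling terms in adiabatic quantum evolution: the generic case}, Commun.\ Math.\ Phys.\ {\bf 260}, 481--509 (2005).

\bibitem[Bo]{Bo} W.~G.~C.~Boyd. {\em Stieltjes transforms and the Stokes phenomenon}, Proc.\ R.\ Soc.\ Lond.\ A {\bf 429}, 227--246 (1990).

\bibitem[CoKr]{CoKr} O.~Costin and M.~D.~Kruskal. {\em On optimal truncation of divergent series solutions of nonlinear differential systems; Berry smoothing}, arXiv:math/0608410.

\bibitem[DeTr]{DeTr} P.~Deift and E.~Trubowitz. {\em Inverse scattering on the line}, Comm.\ Pure Appl.\ Math.\ {\bf 32}, 121--251 (1979).

\bibitem[Do]{Do} J.~D.~Dollard. {\em Asymptotic convergence and the Coulomb interaction}, J.\ Math.\ Phys.\ {\bf 5}, 729--738 (1964).

\bibitem[GHSZ]{GHSZ} F.~Gesztesy, H.~Holden, B.~Simon and Z.~Zhao. {\em Higher order trace relations for Schr\"odinger operators}, Rev.\ Math.\ Phys.\ {\bf 7}, 893--922 (1995).

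\bibitem[GHJ]{GHJ} V.~Gradinaru, G.~A.~Hagedorn and A.~Joye. {\em Exponentially accurate semiclassical tunneling wave functions in one dimension}, arXiv:1003.3280.

\bibitem[HaJo1]{HaJo1} G.~A.~Hagedorn and A.~Joye. {\em Time development of exponentially small non-adiabatic transitions}, Commun.\ Math.\ Phys.\ {\bf 250}, 393--413 (2004).

\bibitem[HaJo2]{HaJo2} G.~A.~Hagedorn and A.~Joye. {\em Determination of non-adiabatic scattering wave functions in a Born--Oppenheimer model}, Ann.\ Henri Poincar\'e {\bf 6}, 937--990 (2005).

\bibitem[JoMa]{JoMa} A.~Joye and M.~Marx. {\em Semiclassical determination of exponentially small intermode transitions for $1+1$ space-time scattering systems}, Comm.\ Pure Appl.\ Math.\ {\bf 60}, 1189--1237 (2007).

\bibitem[JoPf]{JoPf} A.~Joye and C.-E.~Pfister. {\em Semiclassical asymptotics beyond all orders for simple scattering systems}, SIAM J.\ Math.\ Anal.\ {\bf 26}, 944--977 (1995).

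\bibitem[Ne]{Ne} Z.~Nehari. {\em The Schwarzian derivative and schlicht functions}, Bull.\ Amer.\ Math.\ Soc.\ {\bf 55}, 545--551 (1949).

\bibitem[Ni]{Ni} N.~Nikolaev. {\em Geometry and resurgence of WKB solutions of Schr\"odinger equations}, arXiv:2410.17224.

\bibitem[Ol]{Ol} F.~W.~J.~Olver. {\em Asymptotics and Special Functions}, Academic Press, New York (1974).

\bibitem[PoKh]{PoKh} V.~L.~Pokrovskii and I.~M.~Khalatnikov. {\em On the problem of above-barrier reflection of high-energy particles}, Sov.\ Phys.\ JETP {\bf 13}, 1207--1210 (1961).

\bibitem[Ra]{Ra} T.~Ramond. {\em Semiclassical study of quantum scattering on the line}, Commun.\ Math.\ Phys.\ {\bf 177}, 221--254 (1996).

\bibitem[ZaSh]{ZaSh} V.~E.~Zakharov and A.~B.~Shabat. {\em Interaction between solitons in a stable medium}, Sov.\ Phys.\ JETP {\bf 37}, 823--828 (1973).

\end{thebibliography}
\end{document}
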